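\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mD}{\mathcal D}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\LARGE\textsc{The Cosine Law of Generic Odd Forms}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A form of odd degree $d$ turns the Graßmann algebra on $n$ generators into a complex. Its cohomology determines the Hilbert series of the principal ideal, and it is the space of ground states of the $\mathcal N=2$ SYK model. For a generic form, it is conjectured to lie in the degrees $\abs{2k-n}\leq d$ and to be counted by the index. Our main result, the Concentration Theorem, establishes the large $n$ form of this conjecture for every odd $d\geq5$. We show that the total dimension has exact order $(2\cos\frac{\pi}{2d})^n$, which settles the ground state entropy, and that the cohomology vanishes for $\abs{2k-n}>d-2+\log_2n$. The proofs replace pairs of odd generators by an even variable and pass to modules of coefficients.
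\end{abstract}

\section{Introduction}

Let $\Lambda_n$ be the complex Graßmann algebra on $n$ generators, and let $f\in\Lambda_n$ be homogeneous of odd degree $d\geq3$. Since $f^2=0$, there is a graded cohomology
\begin{align*}
H(f)=\operatorname{Ann}(f)/(f)=\bigoplus\nolimits_kH^k(f)
\end{align*}
Its dimensions are minimal on a dense Zariski open set of forms, which we call generic. Throughout, we write $\lambda:=2\cos\frac{\pi}{2d}$.

The problem of computing $H(f)$ has arisen in two subjects. In algebra, it amounts to finding the Hilbert series of $\Lambda_n/(f)$. Moreno-Soc\'ias and Snellman \cite{MS02} solved the case of even degree and stated conjectures for the odd case. Lundqvist and Nicklasson \cite{LN19} gave a lower bound and asked whether it is attained. In physics, $f$ is the supercharge of the $\mathcal N=2$ SYK model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS17}, and $H(f)$ is its space of ground states. The index shows that there are at least $\lambda^n$ of them, and $\log\lambda$ is the predicted entropy per fermion. Both subjects expect that
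\begin{align}
\label{eqnConjecture}
H^k(f)=0\quad\text{for generic $f$ and}\quad\abs{2k-n}>d
\end{align}
In physics this is called R-charge concentration \cite{KW17,CCSY25,CV26}. For $d=3$, the same complex defines the cup homology of three-manifolds \cite{Mar08}.

Little of this has been proved in the literature. The bound of \cite{LN19} was verified there for $n-d\leq3$ and, by computer, for small $n$. A sum of disjoint monomials gives vanishing for $k<\lfloor n/d\rfloor$ and the growth rate $(2^d-2)^{1/d}>\lambda$, cf. \cite{EK07}. For $d=3$ and $n=N^2$, Chen's matrix model \cite{Che25} has the correct growth rate and lives in $\abs{2k-n}\leq\sqrt n$. Its analogues of higher degree have been computed at small rank \cite{Tie26}. For $d\geq5$, we know of no published determination even of the growth rate.

Our main result is the following.

\begin{Thm}[Concentration Theorem]
\label{thmIntroConcentration}
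Fix an odd $d\geq5$, let $f$ be generic, and let $n\rightarrow\infty$. Then
\begin{align*}
\sum_{\abs{2k-n}>d}\dim H^k(f)&=o(\lambda^n)\\
\dim H^k(f)&=\Bigl(\frac2d\cos\frac{\pi(2k-n)}{2d}+o(1)\Bigr)\lambda^n\qquad\text{for }\abs{2k-n}<d
\end{align*}
\end{Thm}

Two further results hold for every $n$.

\begin{Thm}[Entropy Theorem]
\label{thmIntroEntropy}
There is an absolute constant $C$ such that $\lambda^n\leq\dim H(f)\leq C\lambda^n$ for all odd $d\geq5$, all $n$ and generic $f$.
\end{Thm}

\begin{Thm}[Window Theorem]
\label{thmIntroWindow}
For all odd $d\geq3$, all $n\geq1$ and generic $f$, we have $H^k(f)=0$ whenever $\abs{2k-n}>d-2+\log_2n$.
\end{Thm}

These theorems settle the entropy problem and the asymptotic form of (\ref{eqnConjecture}). We do not prove the exact statement (\ref{eqnConjecture}). A vanishing fraction of the classes may still lie in a logarithmic margin around the window. Moreover, if $n$ is odd, the two degrees $2k=n\pm d$, in which exceptional classes are known to occur \cite{LN19}, are controlled only by Thm. \ref{thmIntroEntropy}.

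Our method shares one device, sums of pairs of odd generators, with Groeger's Comparison Theorem in super holonomy \cite{Gro15}. There, an object is tested against auxiliary Graßmann generators, an even coordinate is simulated by a sum of products of pairs of them, and the result is read off from coefficients. The appendix of that article also decides when an odd element generates an ideal of dimension $2^{n-1}$. Here, a sum of such pairs serves as an even variable $\omega$, and we replace a module by its modules of coefficients with respect to the powers of $\omega$. The resulting Exchange Theorem removes two factors at a time, in the presence of arbitrary auxiliary generators, without any loss in the index. The use of successive specialisations follows the m\'ethode d'Horace \cite{AH95}, and the coefficient modules are a variant of the primitive parts of a monodromy filtration (Sec. 1.6 of \cite{Del80}). The estimate in Lem. \ref{lemReservoir} is a drift argument of Foster--Lyapunov type \cite{MT93}.

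The plan is as follows. In Sec. \ref{secConcentration}, we state the Exchange Theorem together with a pairing estimate and deduce the three theorems above. The two tools are proved in Sec. \ref{secCoefficients}. Sec. \ref{secApplications} contains the consequences for Hilbert functions and for the SYK model. In App. \ref{secLogarithm}, we explain why our argument does not remove the logarithm.

\section{The Concentration Theorem}
\label{secConcentration}

In this section, we set up the calculus on which the article rests. Thm. \ref{thmIntroWindow}, Thm. \ref{thmIntroEntropy} and Thm. \ref{thmIntroConcentration} are then obtained, in this order, as Thm. \ref{thmWindow}, Thm. \ref{thmEntropy} and Thm. \ref{thmConcentration}. We fix $d=2e+1\geq3$.

\begin{Def}
A \emph{system} is a finite-dimensional supermodule $M=\bigoplus_{w\in\bZ}M^w$ over a finitely generated graded-commutative algebra $R=\bigoplus_{i\geq0}R_i$ with $R_0=\bC$, such that $R_iM^w\subseteq M^{w+2i}$. We call $w$ the \emph{charge}. For $W\subseteq\bZ$, we set
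\begin{align*}
h^w(M):=\min_{f\in R_d}\dim H^w(M,f)\;,\qquad h_W(M):=\sum_{w\in W}h^w(M)
\end{align*}
\end{Def}

Writing $\rk_wf$ for the rank of $f$ on $M^w$, we have
\begin{align}
\label{eqnRanks}
\dim H^w(M,f)=\dim M^w-\rk_wf-\rk_{w-2d}f
\end{align}
All minima are therefore attained simultaneously, on a dense open subset of $R_d$. The tensor product of systems is a system over the tensor product of the algebras, with the usual signs. Reversing the parity of a factor only twists the action by an automorphism of the algebra, and we disregard it.

Two kinds of systems will be needed. The \emph{chain} $C_s$ is the module $\bC[y]/(y^s)$ over $\bC[y]$, where $y$ has degree $2$ and $y^i$ has charge $4i-2(s-1)$. In particular, $C_0=0$. A \emph{doublet} is a system $A=A^-\oplus A^+$ with charges $\mp1$ over an exterior algebra $\bigwedge V_A$, such that $\abs A:=\dim A^-=\dim A^+>0$. The simplest doublet is the Graßmann algebra $Z=\bC\oplus\bC\eta$ over itself. We have $\Lambda_n=Z^{\otimes n}$, where degree $k$ corresponds to charge $2k-n$.

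\begin{Def}
Let $A$ and $B$ be doublets.
\begin{enumerate}
\item Each $\Phi\in V_A\otimes V_B$ defines a map $A^-\otimes B^-\rightarrow A^+\otimes B^+$. The \emph{defect} $\df(A,B)$ is the least dimension of its kernel, divided by $\abs A\abs B$.
\item The doublet $A*B$ is the subquotient of $A\otimes B\otimes Z$ formed by the charges $\pm1$. It satisfies $\abs{A*B}=3\abs A\abs B$.
\end{enumerate}
\end{Def}

We set $A_0:=Z$ and $A_{r+1}:=A_r*A_r$, and call $r$ the \emph{level} of $A_r$. This doublet involves $2^{r+1}-1$ generators. More generally, let $\mD_0$ be the class of all doublets, and let $\mD_{r+1}$ consist of all $A*B$ with $A,B\in\mD_r$. By induction, $\mD_{r+1}\subseteq\mD_r$ and $A_r\in\mD_r$.

\begin{Prp}
\label{prpPairing}
For all doublets $A,B,A',B'$,
\begin{align*}
\df(A*B,A'*B')\leq\tfrac13\bigl(\df(A,A')+\df(B,B')\bigr)
\end{align*}
In particular, $\df(A_r,A_r)=0$, and $\df(A,B)\leq(2/3)^r$ for $A,B\in\mD_r$.
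\end{Prp}

\begin{Thm}[Exchange Theorem]
\label{thmExchange}
Let $A$ and $B$ be doublets and $m=\abs A\abs B$. For every auxiliary system $T$, every $W\subseteq\bZ$ and every $s\geq1$,
\begin{align*}
h_W(C_s\otimes A\otimes B\otimes T)&\leq m\,h_W(C_{s+1}\otimes T)+2m\,h_W(C_s\otimes T)\\
&\qquad+m\,h_W(C_{s-1}\otimes T)+\Delta\\
h_W(C_e\otimes A\otimes B\otimes Z\otimes T)&\leq h_W(C_e\otimes(A*B)\otimes T)\\
&\qquad+m\,h_W(C_{e-1}\otimes Z\otimes T)+\Delta
\end{align*}
In either case, $\Delta$ is $\df(A,B)$ times the dimension of the system on the left.
\end{Thm}

Both proofs are postponed to Sec. \ref{secCoefficients}. The first inequality is the Clebsch--Gordan rule. The second one is the essential point, as it keeps the length of the chain from exceeding $e$.

It is convenient to express Thm. \ref{thmExchange} in terms of a random process. A \emph{state} is a system $\sigma=C_s\otimes B_1\otimes\ldots\otimes B_j$ with $1\leq s\leq e$ and doublets $B_i$. Its weight is
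\begin{align*}
\wt(\sigma):=[s]\,\lambda^j\prod\nolimits_i\abs{B_i}\;,\qquad[s]:=\frac{\sin(s\pi/d)}{\sin(\pi/d)}
\end{align*}
A \emph{move} on two factors $A$ and $B$ of $\sigma$ removes them and proceeds at random, as follows.
\begin{itemize}
\item If $s<e$, it replaces $s$ by $s+1$, $s$ or $s-1$, with respective probabilities $[s+1]/(\lambda^2[s])$, $2/\lambda^2$ and $[s-1]/(\lambda^2[s])$.
\item If $s=e$, a further factor $Z$ is required. With probability $3/\lambda^2$, this factor is replaced by $A*B$, which we call a \emph{merge}. With probability $[e-1]/(\lambda^2[e])$, it is kept and $s$ becomes $e-1$, which we call a \emph{release}.
\end{itemize}
The probabilities add up to one, because $\lambda^2[s]=[s+1]+2[s]+[s-1]$ and $[e+1]=[e]$. Each move lowers the number of doublets by two. We set
\begin{align*}
\gamma:=2/\lambda\;,\qquad\phi_W(\sigma):=h_W(\sigma)/\wt(\sigma)
\end{align*}
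and write $\phi$ for $\phi_{\bZ}$ and $\phi_{\out}$ for $\phi_W$ with $W=\{\abs w>d\}$. Note that $\Lambda_n=C_1\otimes Z^{\otimes n}$ is a state of weight $\lambda^n$.

\begin{Lem}
\label{lemMoves}
Let $\sigma$ be a state with $j$ doublets.
\begin{enumerate}
\item $\phi(\sigma)\leq2\gamma^j$, and all charges of $\sigma$ satisfy $\abs w\leq d-3+j$. In particular, $\phi_{\out}(\sigma)=0$ if $j\leq3$.
\item $\phi(\sigma\otimes B)\leq\gamma\,\phi(\sigma)$ for every doublet $B$.
\item If $\sigma'$ is the outcome of a move on $A$ and $B$, then
\begin{align*}
\phi_W(\sigma)\leq\bE\,\phi_W(\sigma')+2\gamma^j\df(A,B)
\end{align*}
\end{enumerate}
\end{Lem}

\begin{proof}
Since $s\pi/d<\pi/2$, we have $[s]\geq2s/\pi$. Thus $\dim\sigma/\wt(\sigma)=\gamma^js/[s]\leq2\gamma^j$. The charges are at most $2(e-1)+j$ in modulus, which gives (i). For (ii), use a form which does not involve the generators of $B$. For (iii), divide Thm. \ref{thmExchange} by $\wt(\sigma)$. The probability of each outcome is its multiplicity in that theorem times $\wt(\sigma')/\wt(\sigma)$.
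\end{proof}

Part (iii) can be iterated along any strategy, that is, any rule for choosing the moves and for stopping. Moves on two copies of the same $A_r$ produce no error term, by Prp. \ref{prpPairing}.

Our first strategy is the \emph{counter}. Starting from $\Lambda_n$, it moves on two copies of $A_r$ if some positive level $r$ is repeated, and on two copies of $Z$ otherwise. By induction, at most one positive level is ever repeated, it occurs exactly twice, and all smaller positive levels are then absent. In particular, the levels $1,\ldots,r-1$ are absent whenever a copy of $A_r$ has just been created.

\begin{Thm}[Window Theorem]
\label{thmWindow}
For $n\geq1$, we have $h^w(\Lambda_n)=0$ if $\abs w>d-2+\log_2n$. Moreover, $\phi(\Lambda_n)\leq2\gamma^{1+\log_2n}$.
\end{Thm}

\begin{proof}
Play the counter until the factors needed for its next move are missing. In the final state, either one positive level is repeated and no $Z$ is left, or the positive levels are distinct and at most two copies of $Z$ are left. If there are $j\geq2$ doublets, one of them therefore has level at least $j-2$, and involves at least $2^{j-1}-1$ generators. The total number of generators involved never increases, whence $n\geq2^{j-1}$. The latter inequality is trivial for $j\leq1$. So $j\leq1+\log_2n$ in every final state, and both claims follow from Lem. \ref{lemMoves}.
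\end{proof}

For the rest of this section, let $d\geq5$. Then $e\geq2$, a merge has probability $3/\lambda^2<0.83$, and $\gamma<1.052$.

Our second strategy, the \emph{reservoir}, starts from a state $C_s\otimes Z^{\otimes c}$ and visits states
\begin{align*}
C_s\otimes Z^{\otimes c}\otimes A_1^{\otimes a}\otimes A_2^{\otimes b}\;,\qquad a\leq2
\end{align*}
If $s<e$, it moves on two copies of $A_2$ when $b\geq2$. If $s=e$, it moves on two copies of $A_1$ when $a=2$. In all other cases it moves on two copies of $Z$. It stops as soon as $c\leq c_0$, for a given threshold $c_0\geq2$. A move lowers $c$ by at most three. The triple $(s,a,b)$ is a Markov chain whose transitions do not depend on $c$. We call it \emph{clean} if $a=b=0$.

\begin{Lem}
\label{lemReservoir}
\begin{enumerate}
\item There is an absolute constant $C_1$ such that, for every starting state and threshold, the final state satisfies $\bE\,\gamma^{1.1(a+b)}\leq C_1$.
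\item For $\varepsilon>0$ there is $u=u(\varepsilon,d)\geq2$ with the following property. Let $K>u$, start with $c\geq K$, and take $c_0=K-u+2$. Then, with probability at least $1-\varepsilon$, the play visits a clean state with $K-u\leq c\leq K$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $L:=a+3b$, $\beta:=1.02$ and $\kappa:=1.12$. Set $Y:=\kappa\beta^L$ if $s=e$, and $Y:=\beta^L$ otherwise. Denote by $Y'$ its value after one move.

If $s=e$, a merge raises $L$ by one, while a release does not raise $L$ and lowers $s$. Hence
\begin{align*}
\bE\,Y'\leq(0.83\,\beta+0.17/\kappa)\,Y\leq0.999\,Y
\end{align*}
If $s<e$ and $b\geq2$, then $Y'\leq\kappa\beta^{-6}Y\leq0.999\,Y$. If $s<e$ and $b\leq1$, then $Y'\leq\kappa\beta^5\leq2$. Let $Y_t$ be the value after $t$ moves, with $Y_t:=0$ if the play has ended earlier. We obtain $\bE\,Y_{t+1}\leq0.999\,\bE\,Y_t+2$, and so $\bE\,Y_t\leq2000$ for all $t$.

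Suppose that the play ends with $a+b=i>0$. Then $c_0-2\leq c\leq c_0$ at the end. Since $a+b+c$ drops by two in each move, the number of moves takes one of at most three values determined by $i$. Moreover, $L\geq3i-4$. By Markov's inequality, this event has probability at most $6000\,\beta^{4-3i}$. As $\gamma^{1.1}<1.058<\beta^3$, part (i) follows.

For (ii), consider the Markov chain $(s,a,b)$ without stopping. From any triple, a clean one is reached with positive probability: let $s$ rise to $e$, merge until $6$ divides $L$, release once, and keep $s$ fixed until $b=0$. By the above drift estimate and Fatou's lemma, $\liminf Y_t<\infty$ almost surely, so some triple recurs infinitely often. Hence a clean triple is reached almost surely, from every starting point.

By (i), applied with threshold $K$, the triple at the first time when $c\leq K$ lies, with probability at least $1-\varepsilon/2$, in a finite set depending only on $\varepsilon$ and $d$. At least $(u-4)/3$ further moves are made, and $c\geq K-u$ throughout. It remains to choose $u$ so large that, from each triple of that finite set, a clean one is reached within this many moves with probability at least $1-\varepsilon/2$.
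\end{proof}

\begin{Thm}[Entropy Theorem]
\label{thmEntropy}
There is an absolute constant $C$ such that $\phi(C_s\otimes Z^{\otimes c})\leq C$ for all $s\leq e$ and all $c$. Moreover, $\phi(\Lambda_n)\geq1$.
\end{Thm}

\begin{proof}
Play the reservoir with $c_0=2$. The final state has at most $a+b+2$ doublets, so $\phi\leq2\gamma^2C_1$ by Lem. \ref{lemMoves} and Lem. \ref{lemReservoir}(i). For the lower bound, let $t^{2d}=-1$. The rank terms in (\ref{eqnRanks}) then cancel in
\begin{align}
\label{eqnIndex}
\sum\nolimits_wh^w(\Lambda_n)\,t^w=\sum\nolimits_w\dim\Lambda_n^w\,t^w=(t+t^{-1})^n
\end{align}
and we take $t=\exp(\pi i/2d)$.
\end{proof}

To improve on the constant $C$, we need a strategy which ends, with high probability, with at most three doublets. This requires moves on unequal doublets. They are affordable if the doublets lie in $\mD_r$ for large $r$.

\begin{Lem}
\label{lemEndgame}
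Given $u\geq2$ and $\varepsilon>0$, there are $K>u$ and $r\geq2$ such that every state $\sigma=C_s\otimes A_r^{\otimes K}\otimes Z^{\otimes c}$ with $K-u\leq c\leq K$ satisfies
\begin{align*}
\phi_{\out}(\sigma)\leq\varepsilon\;,\qquad\phi(\sigma)\leq2\gamma^3+\varepsilon
\end{align*}
\end{Lem}

\begin{proof}
All states to be visited consist of a chain, $c$ copies of $Z$ and $g$ members of $\mD_r$. Let $j:=c+g$ and $x:=c-g$, so that $-u\leq x\leq0$ at the start. We stop if $j\leq3$, or if $s=e$ and $c=0$. Otherwise, we move on two copies of $Z$ if $s<e$ and $x\geq0$, and on two members of $\mD_r$ in all other cases.

A merge preserves $x$, and a release raises it by two. A move at $s<e$ changes $x$ by $-2$ if $x\geq0$, and by $+2$ if $x<0$. It follows by induction that $-u\leq x\leq3$ always, that $x\leq1$ whenever $s=e$, and that the condition $x\geq-2$ persists once it holds. In particular, the factors needed for a move are present whenever $j\geq4$ and the play has not stopped.

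Suppose that the play ends with $j\geq4$. Then $c=0$, so $j=-x\leq u$, and $x<-2$ held all along. In this range, each move either is a merge, which uses up one $Z$, or raises $x$ by two and uses up none. The latter has conditional probability at least $0.17$. There must have been at least $K-u$ moves, fewer than $u$ of which raised $x$. The probability of this is at most that of fewer than $u$ successes in $K-u$ independent trials of probability $0.17$. We choose $K$ so large that it is below $\varepsilon/(4\gamma^u)$. By Lem. \ref{lemMoves}(i), such endings contribute at most $\varepsilon/2$ to either bound. All other endings have $\phi_{\out}=0$ and $\phi\leq2\gamma^3$.

There are at most $K$ moves, and $j\leq2K$ throughout. By Prp. \ref{prpPairing}, the error terms of Lem. \ref{lemMoves}(iii) add up to at most $2K\gamma^{2K}(2/3)^r$. This is below $\varepsilon/2$ for large $r$.
\end{proof}

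\begin{Thm}[Concentration Theorem]
\label{thmConcentration}
As $n\rightarrow\infty$, we have $\phi_{\out}(\Lambda_n)\rightarrow0$. For $\abs w<d$ with $w\equiv n\pmod2$,
\begin{align*}
h^w(\Lambda_n)=\Bigl(\frac2d\cos\frac{\pi w}{2d}+o(1)\Bigr)\lambda^n
\end{align*}
\end{Thm}

\begin{proof}
Let $0<\varepsilon<1$. Choose $u$ by Lem. \ref{lemReservoir}(ii), and then $K$ and $r$ by Lem. \ref{lemEndgame}. None of them depends on $n$.

Consider first a state $\tau=C_s\otimes A_r^{\otimes K}\otimes Z^{\otimes c}$ with arbitrary $c\geq K$. Leave the factor $A_r^{\otimes K}$ untouched and play the reservoir on the rest, with $c_0=K-u+2$. Stop early if a clean state with $c\leq K$ occurs. In that case, $\phi_{\out}\leq\varepsilon$ by Lem. \ref{lemEndgame}. Let $F$ be the complementary event, which has probability at most $\varepsilon$. On $F$, the play ends with $K-u\leq c\leq K$, so the final state has $\phi\leq(2\gamma^3+1)\gamma^{a+b}$ by Lem. \ref{lemEndgame} and Lem. \ref{lemMoves}(ii). Lem. \ref{lemReservoir}(i) and Hölder's inequality yield
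\begin{align}
\label{eqnMiddle}
\phi_{\out}(\tau)\leq\varepsilon+(2\gamma^3+1)\,C_1^{10/11}\varepsilon^{1/11}
\end{align}

Next, start from $\Lambda_n$ and play the counter, setting aside each copy of $A_r$ when it is created. Stop when $K$ copies have been set aside, or else after $\lfloor(n-K)/3\rfloor$ moves. At least $K$ copies of $Z$ remain, and all moves are possible. In the first case the levels $1,\ldots,r-1$ are absent, so the final state is of the form $\tau$. In the second case at most $K+r$ doublets differ from $Z$, and $\phi\leq C\gamma^{K+r}$ by Thm. \ref{thmEntropy} and Lem. \ref{lemMoves}(ii).

From any state of this play, a new copy of $A_r$ is created within $e+2^r$ moves if $s$ rises to $e$ and only merges occur afterwards. The probability of this is bounded below independently of $n$. The probability of the second case therefore tends to zero, and $\limsup\phi_{\out}(\Lambda_n)$ is at most the right hand side of (\ref{eqnMiddle}). As $\varepsilon$ was arbitrary, the first claim is proved.

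Finally, Fourier inversion of (\ref{eqnIndex}) gives
\begin{align*}
\sum_{i\in\bZ}(-1)^ih^{w+2di}(\Lambda_n)=\frac1{2d}\sum_{t^{2d}=-1}t^{-w}(t+t^{-1})^n
\end{align*}
For $\abs w<d$, all terms on the left with $i\neq0$ have charge of modulus greater than $d$, so they contribute $o(\lambda^n)$. On the right, the four roots $\pm\exp(\pm\pi i/2d)$ contribute $\frac2d\cos\frac{\pi w}{2d}\,\lambda^n$, and the others are exponentially smaller.
\end{proof}

\section{Chains and their Modules of Coefficients}
\label{secCoefficients}

We now supply the two proofs omitted above. Again, $d=2e+1\geq3$ is arbitrary.

\subsection{Proof of the Exchange Theorem}

For systems $M$ and $M_i$, possibly over different algebras, we write $M\preceq\sum_im_iM_i$ if
\begin{align*}
h^w(M\otimes T)\leq\sum\nolimits_im_i\,h^w(M_i\otimes T)
\end{align*}
for all $w$ and all auxiliary systems $T$. This relation is transitive. The next lemma lists the specialisations at our disposal.

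\begin{Lem}
\label{lemSpecialisation}
Let $M$ be a system over $R$.
\begin{enumerate}
\item If $M=\bigoplus M_i$ over $R$, then $M\preceq\sum M_i$. If $M'$ is the pullback of $M$ along a graded homomorphism $R'\rightarrow R$, then $M\preceq M'$. If that homomorphism is surjective, then also $M'\preceq M$.
\item For $p\in R_d$, the cohomology $H(M,p)$ is a system over $R$, and $M\preceq H(M,p)$.
\item Let $M_t$, $t\in\bC$, be a polynomial family of $R$-module structures on one graded space. Assume that, for $t\neq0$, $M_t$ is isomorphic to the pullback of $M$ along a graded automorphism of $R$. Then $M\preceq M_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i), a generic form attains the minimum for all summands at once, and a pullback can only shrink the set of operators over which the minimum is taken. Part (iii) follows from (\ref{eqnRanks}) and the semicontinuity of rank.

For (ii), note that $\ker p$ and $pM$ are submodules, and that $H:=H(M,p)\otimes T$ is the cohomology of $p$ on $M\otimes T$. Let $f$ attain the minima for $H$. In each charge, and for all but finitely many $t$,
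\begin{align*}
\rk(p+tf)\geq\rk p+\rk(f:\ker p\rightarrow\coker p)
\end{align*}
To see this, choose bases in which $p$ is an identity block padded with zeros, divide the columns belonging to $\ker p$ by $t$, and let $t\rightarrow0$. The last map factors as $\ker p\twoheadrightarrow H\xrightarrow{f}H\hookrightarrow\coker p$, so its rank is that of $f$ on $H$. By (\ref{eqnRanks}), $\dim H^w(M\otimes T,p+tf)\leq\dim H^w(H,f)$.
\end{proof}

Let $X$ be a system over $\bC[\omega]\otimes\bigwedge V$, with $\omega$ of degree $2$. Assume that there are subspaces $G_s^{\pm}\subseteq X^{\pm1-2(s-1)}$, $s\geq1$, such that
\begin{align}
\label{eqnExpansion}
X=\bigoplus_{s,\pm}\bigoplus_{i=0}^{s-1}\omega^iG_s^{\pm}\;,\qquad\omega^sG_s^{\pm}=0\;,\qquad\omega^{s-1}\text{ is injective on }G_s^{\pm}
\end{align}
Every element of $X$ then has a unique expansion in powers of $\omega$, with coefficients in the spaces $G_s^{\pm}$.

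\begin{Def}
The \emph{coefficient module} $G_s$ is the system $G_s^-\oplus G_s^+$ over $\bigwedge V$ with charges $\mp1$, in which $\xi\in V$ sends $g\in G_s^-$ to the $G_s^+$-coefficient of $\omega^0$ in $\xi g$.
\end{Def}

\begin{Lem}
\label{lemCoefficients}
$X\preceq\sum_sC_s\otimes G_s$.
\end{Lem}

\begin{proof}
Write $X=X_-\oplus X_+$ according to the signs in (\ref{eqnExpansion}). Let $\theta_t$ be the identity on $X_-$ and multiplication by $t^{-1}$ on $X_+$. It commutes with $\omega$. Define $X_t$ by keeping $\omega$ and letting $\xi\in V$ act as $t\,\theta_t\xi\theta_t^{-1}$. This is a polynomial family as in Lem. \ref{lemSpecialisation}(iii). At $t=0$, only the component $\xi_0:X_-\rightarrow X_+$ of $\xi$ survives, and it is $\bC[\omega]$-linear.

Let $g\in G_s^-$, and suppose that $\xi_0g$ has a nonzero component in $\omega^iG_{s'}^+$. Comparing charges gives $s'=s+2i$. Since $\omega^s\xi_0g=0$, we also have $i+s\geq s'$. Hence $i=0$ and $s'=s$. This shows that $X_0=\bigoplus_sC_s\otimes G_s$.
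\end{proof}

\begin{proof}[Proof of Thm. \ref{thmExchange}]
Write $P:=A\otimes B=E\oplus P^0\oplus P^2$, where $E=A^-\otimes B^-$ has charge $-2$. The three summands have dimensions $m$, $2m$ and $m$.

We first account for the defect. Choose $\Phi_0\in V_A\otimes V_B$ realising it, and a linear map $\psi:E\rightarrow P^2$ of rank $m\df(A,B)$ such that $\Phi:=\Phi_0+\psi$ is bijective from $E$ to $P^2$. Extend $\psi$ by zero. Its products with linear forms vanish, in either order, for reasons of charge. We may thus adjoin $\psi$ to the algebra of $P$ as a new generator of degree $2$.

Let $T'$ denote the product of all factors other than $P$. A form of degree $d$ over the enlarged algebra can be written as $f+f'\psi$, with $f$ over the original one. The operator $f'\psi$ has rank at most $\rk\psi\cdot\dim T'$. By (\ref{eqnRanks}), adjoining $\psi$ lowers $h_W(P\otimes T')$ by at most twice this number, which is at most $\Delta$. It therefore suffices to prove, over the enlarged algebra, that
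\begin{align}
C_s\otimes P&\preceq m\,C_{s+1}+2m\,C_s+m\,C_{s-1}\label{eqnFirst}\\
C_e\otimes P\otimes Z&\preceq C_e\otimes(A*B)+m\,C_{e-1}\otimes Z\label{eqnSecond}
\end{align}

On $C_s\otimes P$, consider the even elements
\begin{align*}
\omega:=y+\Phi\;,\qquad\delta:=y-(s-1)\Phi
\end{align*}
and identify $P$ with $1\otimes P$. We have $\Phi P^0=0$ and $\Phi^2=0$ on $P$. Therefore, as operators,
\begin{align*}
\omega^i=y^i+iy^{i-1}\Phi\;,\qquad\omega^{s+1}=0\;,\qquad\omega^{s-1}\delta=0\;,\qquad\omega^i(\omega-\delta)=s\,y^i\Phi
\end{align*}
By the first and last equation, $U:=\bC[\omega]E$ and $D:=\bC[\omega]\delta E$ together span the space $C_s\otimes(E\oplus P^2)$ of dimension $2sm$. By the other two, their dimensions are at most $(s+1)m$ and $(s-1)m$. So equality holds, and
\begin{align}
\label{eqnClebschGordan}
C_s\otimes P=U\oplus D\oplus(C_s\otimes P^0)\;,\qquad U\cong C_{s+1}^{\oplus m}\;,\qquad D\cong C_{s-1}^{\oplus m}
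\end{align}
over $\bC[\omega]$, with matching charges. Lem. \ref{lemSpecialisation}(i) now gives (\ref{eqnFirst}).

For (\ref{eqnSecond}), let $s=e$, $N:=P\otimes Z$ and $M:=C_e\otimes N$. The charges of $M$ range from $-d$ to $d$. The form $p:=y^{e-1}\Phi\eta$ has degree $d$ and maps $M^{-d}=E$ bijectively onto $M^d=\omega^eE\eta$. Thus $X:=H(M,p)$ arises from $M$ by deleting these two extreme spaces, and $M\preceq X$. We pull $X$ back to $\bC[\omega]\otimes\bigwedge V$, where $V=V_A\oplus V_B\oplus\bC\eta$. By (\ref{eqnClebschGordan}),
\begin{align*}
X=(C_e\otimes P^0)\oplus(U/\omega^eE)\eta\oplus(C_e\otimes P^0)\eta\oplus\omega U\oplus D\oplus D\eta
\end{align*}
The first four summands consist of chains of length $e$, and the last two of chains of length $e-1$. Inspection of the charges shows that (\ref{eqnExpansion}) holds with
\begin{align*}
G_e^-=P^0\oplus E\eta\;,\quad G_e^+=P^0\eta\oplus\omega E\;,\quad G_{e-1}^-=\delta E\;,\quad G_{e-1}^+=\delta E\eta
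\end{align*}
The last two spaces are absent if $e=1$. It remains to identify the coefficient modules.

The space $G_e^-$ is $N^{-1}$, and $V$ maps it into $N^1=P^0\eta\oplus\Phi E$. For $v\in E$, we have $\Phi v=(\omega v-\delta v)/e$, whose $G_e^+$-coefficient is $\omega v/e$. Taking this coefficient is therefore a bijection $N^1\rightarrow G_e^+$, and $G_e\cong A*B$.

For $\xi\in V_A\oplus V_B$ and $v\in E$, the element $\xi\delta v=y\,\xi v$ lies in $C_e\otimes P^0$, so it has no $G_{e-1}^+$-coefficient. On the other hand, $\eta$ maps $G_{e-1}^-$ bijectively onto $G_{e-1}^+$. Hence $G_{e-1}$ is a sum of $m$ copies of $Z$ on which $V_A\oplus V_B$ acts trivially. Lem. \ref{lemCoefficients} and Lem. \ref{lemSpecialisation}(i) yield (\ref{eqnSecond}).
\end{proof}

\subsection{Pairing Properties}

The following argument uses that $2$ is invertible, and that pairings of different tensor factors commute.

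\begin{proof}[Proof of Prp. \ref{prpPairing}]
Let $(F_1,F_2,F_3):=(A,B,Z)$ and $(F_1',F_2',F_3'):=(A',B',Z)$. Choose $\Phi_i$ realising the defect $\delta_i:=\df(F_i,F_i')$, and note that $\delta_3=0$. The $\Phi_i$ are even and commute. Each of them vanishes unless both $F_i$ and $F_i'$ have charge $-1$.

For $I,J\subseteq\{1,2,3\}$, let $S_{I,J}$ be the summand of $\bigotimes F_i\otimes\bigotimes F_j'$ in which the factors of charge $+1$ are the $F_i$ with $i\in I$ and the $F_j'$ with $j\in J$. All these summands have the same dimension $\mu$. We need to estimate the kernel of
\begin{align*}
\Phi:=\Phi_1+\Phi_2+\Phi_3:\bigoplus_{\abs I=\abs J=1}S_{I,J}\rightarrow\bigoplus_{\abs I=\abs J=2}S_{I,J}
\end{align*}
whose source has dimension $9\mu$.

If $\{i,j,k\}=\{1,2,3\}$, then $\Phi$ maps $S_{i,j}$ to $S_{ik,jk}$ by $\Phi_k$ alone. These six blocks are independent of each other and of the rest, and their kernels have total dimension $2(\delta_1+\delta_2)\mu$.

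On the remaining summands, with $v_i\in S_{i,i}$, the three components of the image are
\begin{align*}
\Phi_3v_1+\Phi_1v_3\;,\qquad\Phi_3v_2+\Phi_2v_3\;,\qquad\Phi_2v_1+\Phi_1v_2
\end{align*}
Write $v_3=\Phi_3v$ with $v\in S_{\emptyset,\emptyset}$. The first two components vanish if and only if $v_1=-\Phi_1v$ and $v_2=-\Phi_2v$. The third then equals $-2\Phi_1\Phi_2v$. This part of the kernel thus has dimension at most $(\delta_1+\delta_2)\mu$.

Altogether, $\dim\ker\Phi\leq3(\delta_1+\delta_2)\mu$, which is the asserted inequality. The two special cases follow by induction, starting from $\df(Z,Z)=0$ and from $\df\leq1$, respectively.
\end{proof}

\section{Applications of the Concentration Results}
\label{secApplications}

We translate our theorems into the two settings of the introduction. Lundqvist and Nicklasson ask whether their lower bound is the Hilbert function of $\Lambda_n/(f)$ for generic $f$ and $(n,d)\neq(9,3)$. This is the case in all but at most $\log_2n$ degrees.

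\begin{Cor}
Let $d\geq3$ be odd, $n\geq4$, and $f$ generic. Then
\begin{align*}
\dim(\Lambda_n/(f))_k=
\begin{cases}
\sum_{i\geq0}(-1)^i\binom n{k-id}&\text{if }2k<n+d+2-\log_2n\\[1ex]
\sum_{i\geq1}(-1)^{i+1}\binom n{k+id}&\text{if }2k>n+d-2+\log_2n
\end{cases}
\end{align*}
\end{Cor}

\begin{proof}
In the first range, Thm. \ref{thmWindow} gives $H^{k-id}(f)=0$ for all $i\geq1$. The complex $\ldots\rightarrow(\Lambda_n)_{k-d}\rightarrow(\Lambda_n)_k$ is then a resolution of $(\Lambda_n/(f))_k$. In the second range, $H^{k+id}(f)=0$ for all $i\geq0$, and the sequence $0\rightarrow(\Lambda_n/(f))_k\rightarrow(\Lambda_n)_{k+d}\rightarrow\ldots$ is exact.
\end{proof}

Since $\dim(f)=2^{n-1}-\frac12\dim H(f)$, Thm. \ref{thmEntropy} also shows how close an odd form of degree $d\geq5$ can come to the extremal value $2^{n-1}$ studied in the appendix of \cite{Gro15}. The least possible deficit lies between $\frac12\lambda^n$ and $\frac C2\lambda^n$.

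In the $\mathcal N=2$ SYK model with $n$ complex fermions, the supercharge $Q$ is multiplication by a random form $f$ of degree $d$, and the Hamiltonian is $QQ^{\dagger}+Q^{\dagger}Q$. By finite-dimensional Hodge theory, its kernel at fermion number $k$ is isomorphic to $H^k(f)$.

\begin{Cor}
Let the real or complex couplings have an absolutely continuous joint distribution for each $n$. The following holds almost surely.
\begin{enumerate}
\item For every odd $d\geq3$, the ground state degeneracy $g_n$ satisfies
\begin{align*}
\lim_{n\rightarrow\infty}\frac1n\log g_n=\log\Bigl(2\cos\frac{\pi}{2d}\Bigr)
\end{align*}
\item For every odd $d\geq5$, the proportion of ground states with $\abs{2k-n}>d$ tends to zero. Each sector with $\abs{2k-n}<d$ contains $1+o(1)$ times as many ground states as the modulus of the index of its complex.
\end{enumerate}
\end{Cor}

\begin{proof}
A proper algebraic subset has measure zero, so $f$ is almost surely generic. In (i), the lower bound comes from (\ref{eqnIndex}), which also holds for $d=3$, and the upper bound from Thm. \ref{thmWindow}. Part (ii) is Thm. \ref{thmConcentration}, together with the evaluation of the index at the end of its proof.
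\end{proof}

\appendix

\section{The Origin of the Logarithm}
\label{secLogarithm}

The counter may end with one doublet on each level, and this causes the logarithm in Thm. \ref{thmWindow}. Doublets of different high levels have a small defect, which sufficed for Thm. \ref{thmConcentration}. We show here that this defect is never zero. A proof of (\ref{eqnConjecture}) along our lines would therefore need moves beyond those on the doublets $A_r$.

\begin{Prp}
$\df(A_r,A_{r'})>0$ for $r<r'$.
\end{Prp}

\begin{proof}
First, there is a nonzero $v_r\in A_r^-$ whose images under all linear forms span a space of dimension at most $r+1$. Take $v_0=1$ and $v_{r+1}=v^+\otimes v_r\otimes1$, with any nonzero $v^+\in A_r^+$.

Second, any $r$ linear forms have a nonzero common kernel in $A_r^-$. This is trivial for $r=0$. Given forms $\xi_0,\ldots,\xi_r$ on $A_r*A_r$, we may assume, after a linear recombination, that $\xi_1,\ldots,\xi_r$ do not involve the generator $\eta$ of the third factor. By induction, they annihilate a nonzero vector $v\otimes v'\otimes1$ of charge $-3$. Its image under $\xi_0$ is annihilated by all the forms. If that image is zero, we use the image under $\eta$ instead.

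Now let $\Phi\in V_{A_r}\otimes V_{A_{r'}}$. By the first statement, $\Phi(v_r\otimes v)=\sum_{i=0}^rw_i\otimes\xi_iv$ for certain vectors $w_i$ and linear forms $\xi_i$ which do not depend on $v\in A_{r'}^-$. Since $r+1\leq r'$, the second statement provides $v\neq0$ for which this vanishes.
\end{proof}

\end{document}
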